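# Minimax and Efficient Estimation of a Lead-Lag Parameter from Asynchronous Noisy Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the time lag between two Itô processes with stochastic volatility from asynchronous observations with microstructure noise. Let asset $k$ be observed with frequency $n_k$ and noise variance $\eta_k^2\ge0$. Put $N_k=\min(n_k,\sqrt{n_k}/\eta_k)$ and suppose $N_1\ge N_2$. For semimartingale volatility and any quasi-uniform observation times, we show that the minimax rate is $N_2^{-1}\min(N_1,N_2^2)^{-1/2}$. An explicit multi-scale estimator attains it. Without noise, it improves the rate of Hoffmann, Rosenbaum and Yoshida from about $n^{-1}$ to the optimal $n^{-3/2}$, also under Poisson sampling. For noise of fixed variance we construct an estimator that satisfies a feasible stable central limit theorem at rate $n^{-3/4}$. Local asymptotic normality shows that its variance is the smallest possible.

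**MSC classes:** 62M09, 62F12, 62C20

## 1 Introduction

Prices of related assets often react to the same news at slightly different times. Hoffmann, Rosenbaum and Yoshida (2013) model this by a pair $(X,Y)$ for which $(X_t,Y_{t+\vartheta})$ is a semimartingale, where the lag $\vartheta$ is unknown. They maximize the modulus of a shifted Hayashi and Yoshida (2005) covariance estimator and locate $\vartheta$ up to roughly the longest gap between observations. Their model contains no microstructure noise, although lags are short and must be measured at the frequencies where noise matters most. This leaves the problem of how accurately $\vartheta$ can be estimated, with or without noise, and by which estimator.

The closest result is due to Koike (2017). He considers two standard Brownian motions with constant correlation, observed synchronously and equidistantly with Gaussian errors, and a lag that tends to zero. He finds the limit experiments, the rates $n^{-3/2}$ without noise and $n^{-3/4}$ with noise, and efficient estimators for that parametric model. Koike (2021) treats noise and asynchronicity for time-varying lags that shrink with the sample size. Hayashi and Koike (2018) study lags that depend on the time scale, and Shiotani, Hayashi and Koike (2026) study lags between point processes. To our knowledge, neither a rate-optimal nor an efficient estimator is available for a fixed lag between Itô processes.

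We provide both. We also determine the rate when the two assets differ in liquidity. More observations of the more liquid asset keep improving the rate until its effective frequency is the square of that of the other asset, and then they stop helping.

Our estimators resemble that of Bibinger (2008), who estimates the covariation of two assets that have no lag. Building on Zhang (2006), he combines cross products of asynchronous returns over several scales, and he proves optimality by diagonalizing the covariance matrix of the noisy data, an approach we follow for Theorem 4. We combine scales so that the covariation cancels at the true lag and a term linear in the lag error remains.

Several other ingredients are borrowed. Our starting value uses a variant of the pre-averaged Hayashi–Yoshida estimator of Christensen, Kinnebrock and Podolskij (2010). The frequency weights in Section 5 are those of Hannan and Thomson (1973) and Knapp and Carter (1976) for delays between stationary signals. We adapt them to the spot volatility as in Reiß (2011) and Bibinger, Hautsch, Malec and Reiß (2014). Rounding a preliminary estimator to a grid is Le Cam's device.

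## 2 Model and Main Results

Fix $\Lambda\ge2$ and $\alpha\in(0,1/2]$. The lag $\vartheta$ lies in $[-1/2,1/2]$. Write $O=O_\vartheta=[0,1]\cap[-\vartheta,1-\vartheta]$.

**Assumption 1.** On a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ let
$$dZ_t=\mu_t\,dt+\sigma_t\,dW_t,\qquad t\in[-1,2],$$
where $Z$ and the Brownian motion $W$ are two-dimensional and $\mu,\sigma$ are progressively measurable. With $\Sigma=\sigma\sigma^\top$ and $c=\Sigma^{12}$,
$$|\mu_t|\le\Lambda,\qquad\|\Sigma_t\|\le\Lambda,\qquad \mathbb E|c_t-c_s|\le\Lambda|t-s|^\alpha\quad(s,t\in O).$$
The efficient prices are $X_t=Z^1_t$ and $Y_t=Z^2_{t-\vartheta}$ for $t\in[0,1]$.

Leverage is allowed. The value $\alpha=1/2$ covers Itô semimartingale volatility with bounded characteristics, including jumps. Smaller values cover rough volatility. We put $[c]=\int_Oc_t\,dt$.

**Assumption 2.** We observe $X^o_{t_i}=X_{t_i}+\epsilon^1_i$ and $Y^o_{\tau_j}=Y_{\tau_j}+\epsilon^2_j$ at times in $(0,1]$ that are independent of $\mathcal F$. The errors are centred, and independent of each other, of $\mathcal F$ and of the times. They satisfy $\mathbb E(\epsilon^k_i)^2=\eta_k^2\ge0$ and $\mathbb E(\epsilon_i^k)^4\le\Lambda\eta_k^4$.

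**Assumption 3.** One of the following holds.

(a) The times are deterministic, and each closed subinterval of $[0,1]$ of length $1/n_k$ contains an observation of asset $k$.

(b) The times form two independent Poisson processes whose intensity functions, which may be unknown, lie between $n_k$ and $\Lambda n_k$.

The effective frequencies are $N_k=\min(n_k,\sqrt{n_k}/\eta_k)$. We label the assets so that $N_1\ge N_2$, suppose $N_2\ge2$, and put
$$N=\min(N_1,N_2^2),\qquad \delta=\frac1{N_2\sqrt N}.$$
Sections 3 and 4 construct an estimator $\tilde\vartheta$ with the following property.

**Theorem 1.** *Let Assumptions 1–3 hold and let $\gamma>0$. There is $C=C(\Lambda,\alpha,\gamma)$ such that for all $\vartheta$ and all $x>0$,*
$$\mathbb P\Big(|\tilde\vartheta-\vartheta|>x\,(\delta+N^{-1-\alpha}),\ |[c]|\ge\gamma\Big)\le\frac Cx+\frac{C\log N_2}{N_2^{\alpha}}.$$

For $\alpha=1/2$ we have $N^{-1-\alpha}\le\delta$, so the rate is $\delta$. This cannot be improved even in the *Brownian model*, given by Gaussian errors and
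$$Z_{-1}=0,\quad\mu=0,\quad\Sigma^{11}=1_{[0,1]},\quad\Sigma^{22}=1_{[-\vartheta,1-\vartheta]},\quad c=\rho1_O,$$
with a known $\rho$, $0<|\rho|<1$.

**Theorem 2.** *In the Brownian model suppose that one of the following holds.*

*(i) The times are deterministic, and those of asset $k$ are at least $1/(\Lambda n_k)$ away from each other and from $0$.*

*(ii) Assumption 3(b) holds, and $N_1\le\Lambda N_2$ or $n_2\eta_2^2\ge1$.*

*Then there is $\varepsilon=\varepsilon(\Lambda,\rho)>0$ such that every estimator $T$ satisfies $\sup_\vartheta\mathbb P_\vartheta(|T-\vartheta|\ge\varepsilon\delta)\ge1/4$.*

For noise of fixed size we also find the optimal constant.

**Assumption 4.** The eigenvalues of $\Sigma_t$ and the variances $\eta_k^2$ lie in $[1/\Lambda,\Lambda]$, and $\eta_k$ does not depend on $n$. With probability tending to one, each subinterval of $[0,1]$ of length $(\log n)^2/n$ contains observations of both assets. Let $\Delta=1/\lceil n^{7/8}\rceil$, and let $m_{k,p}$ count the observations of asset $k$ in the bin $((p-1)\Delta,p\Delta]$. There are unknown continuous functions $\lambda_k:[0,1]\to[1/\Lambda,\Lambda]$ with
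$$\max_{1\le p\le1/\Delta}\Big|\frac{m_{k,p}}{n\Delta\lambda_k(p\Delta)}-1\Big|\to0\quad\text{in probability.}$$

Poisson processes with intensities $n\lambda_k$ satisfy these conditions on the times, and so do the corresponding quantile grids. Put $v_1(t)=\eta_1^2/\lambda_1(t)$, $v_2(t)=\eta_2^2/\lambda_2(t+\vartheta)$ and
$$I=\int_O\frac{c_t^2\,dt}{2\sqrt{v_1v_2}\,\big(v_1\Sigma^{22}_t+v_2\Sigma^{11}_t+2\sqrt{v_1v_2\det\Sigma_t}\big)^{1/2}}.\tag{1}$$
Section 5 constructs estimators $\hat\vartheta$ and $\hat I$.

**Theorem 3.** *Let Assumptions 1, 2 and 4 hold, with any $\alpha>0$. On the event $\{[c]\ne0\}$,*
$$n^{3/4}(\hat\vartheta-\vartheta)\to I^{-1/2}\mathcal N\quad\mathcal F\text{-stably},\qquad\hat I\to I\quad\text{in probability},$$
*where $\mathcal N$ is standard normal and independent of $\mathcal F$. The same holds for $n^{3/4}(\hat\vartheta-\vartheta_n)$ if the true lags are $\vartheta_n\to\vartheta$ and $Z$ is fixed.*

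In particular, $\hat\vartheta\pm1.96\,n^{-3/4}\hat I^{-1/2}$ is an asymptotic 95% confidence interval.

**Theorem 4.** *Let Assumptions 1, 2 and 4 hold with deterministic times, Gaussian errors, $Z_{-1}=0$, $\mu=0$ and a deterministic Lipschitz function $\Sigma$. Let $|\vartheta|<1/2$ and $[c]\neq0$. Then for $u_n\to u$, under $\mathbb P^n_\vartheta$,*
$$\log\frac{d\mathbb P^n_{\vartheta+u_nn^{-3/4}}}{d\mathbb P^n_\vartheta}=uI\,n^{3/4}(\hat\vartheta-\vartheta)-\frac{u^2I}2+o_P(1).$$
*Hence the model is locally asymptotically normal with Fisher information $I$, and $\hat\vartheta$ is efficient in the sense of the convolution theorem.*

The estimator $\hat\vartheta$ does not use $\Sigma$, $\eta_k$ or $\lambda_k$, so not knowing them costs nothing asymptotically. Theorems 2 and 4 are proved in Section 6. Throughout, $C$ denotes constants that may change from line to line.

## 3 Dealing with asynchronicity and noise: a two-scale statistic that is linear in the lag

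We begin with a moment bound, conditionally on the observation times. A linear combination of observations of asset $k$ whose coefficients $w_i$ sum to zero equals $\int f\,dZ^k+\sum_iw_i\epsilon^k_i$ for a step function $f$. We represent it by
$$(f,(\eta_kw_i)_i)\in\mathcal H_k=L^2(\mathbb R)\oplus\ell^2.$$
A sum $Q$ of products of such combinations, with one factor from each asset, is then represented by a kernel $F\in\mathcal H_1\otimes\mathcal H_2$. Let $F^{00}(s,t)$ be its component in $L^2(\mathbb R^2)$, which is a step function. The *diagonal part* of $Q$ is $\bar Q=\int F^{00}(s,s)c_s\,ds$.

**Lemma 1.** $\|Q-\bar Q\|_{L^4}\le C\|F\|$.

*Proof.* Let $M^k$ be the martingale part of $Z^k$. By Itô's product formula, the terms bilinear in $(M^1,M^2)$ equal $\bar Q$ plus the iterated integrals of $F^{00}$ over $\{s<t\}$ and $\{t<s\}$. The Burkholder–Davis–Gundy and Minkowski inequalities give
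$$\Big\|\int H\,dM^k\Big\|_{L^4}^2\le C\int\|H_t\|_{L^4}^2dt,\qquad\Big\|\sum_iH_i\epsilon_i^k\Big\|_{L^4}^2\le C\eta_k^2\sum_i\|H_i\|_{L^4}^2,$$
for predictable $H_t$ and for $(H_i)$ independent of $(\epsilon_i^k)$. Two applications bound the iterated integrals and the terms that pair errors with errors or with a martingale. A term containing a drift has the form $\int\mu^k_sH_s\,ds$. Its norm is at most $\Lambda\int_{-1}^2\|H_s\|_{L^4}ds\le C\|F\|$. ∎

Only the fourth moment bound in Assumption 2 was used. Hence $\eta_k$ may be replaced by an upper bound in Theorem 1.

Let $K=1$ under Assumption 3(a). Under Assumption 3(b), choose $K\ge1$ with $5\Lambda e^{-K}\le\gamma/16$. Put $\Delta_k=K/n_k$ and $b=K/N_2$. Let $a$ be the smallest of the numbers $b,b/2,b/4,\dots$ that is at least $K/N$. Then
$$\Delta_1\le a\le b,\qquad\Delta_2\le b,\qquad\eta_1^2\Delta_1\le a^2,\qquad\eta_2^2\Delta_2\le b^2,\qquad b^2\le Ka.\tag{2}$$
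We may assume $b\le10^{-3}$, since otherwise Theorem 1 holds trivially with a large $C$.

Let $\lfloor t\rfloor_k$ be the last observation time of asset $k$ in $[t-\Delta_k,t]$, and $\lceil t\rceil_k$ the first one in $[t,t+\Delta_k]$, if they exist. Each of these maps takes a given value on a set of length at most $\Delta_k$.

Fix a trial lag $\theta$ and a scale $h\in[a,16b]$, and put $H=\max(b,h)$. For $(t,u,w)\in[0,1]\times[1,2]\times[5,6]$ define
$$\tau=\lfloor t\rfloor_2,\qquad l=\lfloor\tau-\theta-uh\rfloor_1,\qquad r=\lceil\tau-\theta+uh\rceil_1,$$
$$L=\lfloor t-wH\rfloor_2,\qquad R=\lceil t+wH\rceil_2.$$
Let $\mathcal G$ be the set of $(t,u,w)$ for which all five times exist. On $\mathcal G$ we have $2h\le r-l\le6h$, $L\le\tau\le R$, and $p=(\tau-\theta-l)/(r-l)\in[0,1]$. Define
$$A(\theta,h)=\int_{\mathcal G}\frac{(X^o_r-X^o_l)(Y^o_R-Y^o_L)}{r-l}\,dt\,du\,dw,$$
$$B(\theta,h)=\int_{\mathcal G}(X^o_r-X^o_l)\big(Y^o_\tau-(1-p)Y^o_L-pY^o_R\big)\,dt\,du\,dw.$$
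Both are finite sums of products of a return of $X$ on the scale $h$ with returns of $Y$ on the scale $b$.

**Lemma 2.** *For every $\theta$, conditionally on the times,*
$$\|B-\bar B\|_{L^4}\le Cb\sqrt h,\qquad\|A-\bar A\|_{L^4}\le Cb/\sqrt h.$$

*Proof.* Let $e_s\in\ell^2$ be the unit vector of the observation at time $s$. Put
$$f_t=\int_1^2\big(1_{(l,r]},\,\eta_1(e_l+e_r)\big)du,\qquad g_t=\int_5^6\big(1_{(L-\vartheta,R-\vartheta]},\,\eta_2(e_L+e_R)\big)dw,$$
where undefined integrands count as zero. The kernel of $B$ is bounded pointwise in modulus by $F_1+F_2$, where
$$F_1=\int_0^1f_t\otimes g_t\,dt,\qquad F_2=\int_0^1f_t\otimes(0,\eta_2e_\tau)\,dt.$$
The kernel of $A$ is bounded by $F_1/(2h)$.

The entries of $\int e_l\,du$ are at most $\Delta_1/h$ and sum to at most one, and the same holds for $\int e_r\,du$. By (2),
$$\|f_t\|^2\le6h+4\eta_1^2\Delta_1/h\le10h.$$
In the same way $\|g_t\|^2\le Cb$. Since $f_t$ involves only times within $49b$ of $t-\theta$, it is orthogonal to $f_{t'}$ when $|t-t'|>98b$. Hence $\|F_1\|^2\le Cb^2h$. Finally,
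$$\|F_2\|^2\le10h\,\eta_2^2\iint1\{\lfloor t\rfloor_2=\lfloor t'\rfloor_2\}\,dt\,dt'\le10h\,\eta_2^2\Delta_2\le10b^2h.\qquad∎$$

**Lemma 3.** *If $|\theta-\vartheta|\le h$, then*
$$\mathbb E\,|\bar B-(\theta-\vartheta)\bar A|\le Ch^{1+\alpha},\qquad\mathbb P\big(|\bar A-[c]|>\gamma/4\big)\le Cb^\alpha.$$
*If $|\theta-\vartheta|>11b$, then $\bar A(\theta,b)=0$.*

*Proof.* Let $|\theta-\vartheta|\le h$. On $\mathcal G$ the windows are nested:
$$L-\vartheta\le t-\vartheta-5H\le l\le\tau-\vartheta\le r\le t-\vartheta+5H\le R-\vartheta.$$
In particular $[l,r]\subset O$. Let $\bar c$ be the mean of $c$ over $[l,r]$. The integrand of $\bar A$ is $\bar c$, and that of $\bar B$ is
$$\int_l^{\tau-\vartheta}c_s\,ds-p(r-l)\bar c=(\theta-\vartheta)\bar c+\int_l^{\tau-\vartheta}(c_s-\bar c)\,ds.$$
The last integral has $L^1$ norm at most $\Lambda(6h)^{1+\alpha}$, which proves the first bound.

Let $m$ be the measure of the set of $(t,u,w)\notin\mathcal G$ with $t-\vartheta\in O$. On $\mathcal G$ the point $t-\vartheta$ is within $Cb$ of $O$. If it lies in $O$, then $\mathbb E|\bar c-c_{t-\vartheta}|\le Cb^\alpha$ given the times. So $|\bar A-[c]|$ is at most $\Lambda m$ plus a variable with mean at most $Cb^\alpha$.

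Suppose $t-\vartheta\in O$ is more than $200b$ away from the endpoints of $O$. Then all five search intervals lie in $[0,1]$. In case (a) all five times exist, so $m\le Cb$. In case (b) each is missing with probability at most $e^{-K}$; for $l$ and $r$, condition on the times of asset 2. These events are independent for values of $t$ more than $Cb$ apart. Thus $\mathbb Em\le5e^{-K}+Cb$ and $\operatorname{Var}m\le Cb$. The second bound follows from the choice of $K$ and the inequalities of Markov and Chebyshev.

For $h=b$, the interval $[l,r]$ is within $4b$ of $t-\theta$, and $[L-\vartheta,R-\vartheta]$ is within $7b$ of $t-\vartheta$. They are disjoint if $|\theta-\vartheta|>11b$. ∎

## 4 Refining the lag scale by scale

Let $T(\theta,h)$ be the point of $[\theta-h,\theta+h]$ closest to $\theta-B(\theta,h)/A(\theta,h)$, with $T=\theta$ if $A=0$. If $|\theta-\vartheta|\le h$, then
$$|T(\theta,h)-\vartheta|\le\frac{|B-(\theta-\vartheta)A|}{|A|}.\tag{3}$$
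Apart from the bias, one step turns an error of size $h$ into one of size $b\sqrt h$. This is a gain as long as $h\gg b^2$, which explains the term $N_2^2$ in the rate.

Put $h_j=2^{4-j}b$ and define $J$ by $h_J=a$, so that $J\le C\log N_2$. The estimator is computed as follows.

1. Let $\theta_0$ maximize $|A(\theta,b)|$ over $\theta\in b\mathbb Z\cap[-1,1]$.
2. For $j<J$, let $\theta_{j+1}$ be the point of $(h_{j+1}/16)\mathbb Z$ nearest to $T(\theta_j,h_j)$.
3. Put $\tilde\vartheta=T(\theta_J,a)$.

*Proof of Theorem 1.* All statements about the error refer to the event $\{|[c]|\ge\gamma\}$.

By Lemma 2 and a union bound, $|A(\theta,b)-\bar A(\theta,b)|\le\gamma/4$ on the whole grid of step 1, except with probability $Cb^{-1}b^2$. By Lemma 3, outside a further event of probability $Cb^\alpha$, we then have $|A|\ge\gamma/2$ at the grid point nearest to $\vartheta$. We also have $|A|\le\gamma/4$ at distance more than $11b$ from $\vartheta$. Hence $|\theta_0-\vartheta|\le h_0$.

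Call level $j$ *successful* if
$$|A(\theta,h_j)-[c]|\le\gamma/2\quad\text{and}\quad|B(\theta,h_j)-(\theta-\vartheta)A(\theta,h_j)|\le\gamma h_j/8$$
at each of the at most 33 points $\theta\in(h_j/16)\mathbb Z$ with $|\theta-\vartheta|\le h_j$. These points are deterministic. By Lemmas 2 and 3, level $j$ fails with probability at most $Cb^2/h_j+Cb^\alpha$.

If $|\theta_j-\vartheta|\le h_j$ and level $j$ is successful, then (3) gives $|T(\theta_j,h_j)-\vartheta|\le h_j/4$, and so $|\theta_{j+1}-\vartheta|\le h_{j+1}$. Success at all levels $i<j$ therefore gives $|\theta_j-\vartheta|\le h_j$. The remaining moves add up to at most $3h_j$, so in that case $|\tilde\vartheta-\vartheta|\le4h_j$.

Let $y=x(b\sqrt a+a^{1+\alpha})$. By (2), $b^2/y\le\sqrt K/x$. Thus all levels with $h_i>y/4$ are successful, except with probability
$$Cb^2/y+C(J+1)b^\alpha\le C/x+CN_2^{-\alpha}\log N_2.$$
If $y\ge4a$, take the least $j$ with $4h_j\le y$ to obtain $|\tilde\vartheta-\vartheta|\le y$. If $y<4a$, all levels are successful, and (3) gives
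$$|\tilde\vartheta-\vartheta|\le\frac2\gamma\max_\theta|B(\theta,a)-(\theta-\vartheta)A(\theta,a)|,$$
with the maximum over the points of level $J$. This maximum has mean at most $C(b\sqrt a+a^{1+\alpha})$, so the right side exceeds $y$ with probability at most $C/x$. Since $b\sqrt a+a^{1+\alpha}\le C(\delta+N^{-1-\alpha})$, the theorem follows. ∎

## 5 Upgrading to an efficient estimator using multi-scale weights

In this section Assumption 4 holds and $h=n^{-1/2}$. The local parameter $\kappa_t=(\Sigma_t,v_1(t),v_2(t))$ lies in the compact convex set
$$\mathcal K=\{\Lambda^{-1}\le\Sigma\le\Lambda\}\times[\Lambda^{-2},\Lambda^2]^2.$$
For $\kappa\in\mathcal K$, let $\iota(\kappa)$ be the integrand in (1) and put
$$D_\kappa(x)=(\Sigma^{11}+v_1x^2)(\Sigma^{22}+v_2x^2)-c^2,\qquad k_\kappa(y)=\frac1{2\pi}\int\frac{c\cos(xy)}{D_\kappa(x)}dx,\qquad g_\kappa=-k_\kappa'.$$

A subsampling covariance estimator on the scale $z$ weights cross products of returns by the triangle $(1-|y|/z)_+$. We have
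$$k_\kappa(y)=\int_0^\infty(1-|y|/z)_+\,zk_\kappa''(z)\,dz,\qquad\int_0^\infty k_\kappa''(z)\,dz=0.$$
So $k_\kappa$ is a multi-scale combination, and the second identity is the noise-cancelling side condition of Zhang (2006) and Bibinger (2008). Here that condition also removes the cusp of the triangles at zero. We can therefore differentiate with respect to the lag and solve a score equation.

**Lemma 4.** *The function $g_\kappa$ is odd and $g_\kappa'$ is Lipschitz. Uniformly on $\mathcal K$, we have $|g^{(j)}_\kappa(y)|\le Ce^{-|y|/C}$ for $y\ne0$ and $j\le3$. These derivatives are continuous in $\kappa$, uniformly in $y\neq0$. Moreover,*
$$c\,g_\kappa'(0)=\iota(\kappa)=\det\Sigma\,\|g_\kappa\|_2^2+(v_1\Sigma^{22}+v_2\Sigma^{11})\|g'_\kappa\|_2^2+v_1v_2\|g''_\kappa\|_2^2.\tag{4}$$

*Proof.* As a polynomial in $x^2$, $D_\kappa$ has positive coefficients and a nonnegative discriminant. So $D_\kappa=v_1v_2(x^2+x_1^2)(x^2+x_2^2)$, with $0<x_1\le x_2$ continuous in $\kappa$. With $E_i(y)=e^{-x_i|y|}$,
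$$k_\kappa=\frac{c\,E_1*E_2}{4v_1v_2x_1x_2},\qquad(E_1*E_2)''=x_1^2\,E_1*E_2-2x_1E_2.$$
This gives the regularity claims. By Fourier inversion and Plancherel's theorem, both outer expressions in (4) equal
$$\frac1{2\pi}\int\frac{c^2x^2}{D_\kappa(x)}dx=\frac{c^2}{2v_1v_2(x_1+x_2)}.\tag{5}$$
Expressing $(x_1+x_2)^2$ through the coefficients of $D_\kappa$ gives $\iota(\kappa)$. ∎

### 5.1 The estimator

Compute $\tilde\vartheta$ with $K=1$ and the tuning values $n_1=n_2=n/(\log n)^2$ and $\eta_1^2=\eta_2^2=\Lambda$. Round it to the nearest point $\theta^*$ of $(h/\log n)\mathbb Z$.

Let $\ell=n^{-1/8}$ and $\chi_m(s)=(1-|s/\ell-m|)_+$. The index $m$ runs over the integers with $[(m-4)\ell,(m+2)\ell]\subset O_{\theta^*}$. We estimate $\kappa$ from the observations of $X$ in $P_m=[(m-3)\ell,(m-2)\ell]$ and those of $Y$ in $P_m+\theta^*$.

- Average the observations of $X$ in $(s,s+h]$ and those of $Y$ in $(s,s+h]+\theta^*$. Do this for all $s\in n^{-1/4}\mathbb Z$ with $(s,s+h]\subset P_m$. Estimate $\Sigma$ by $\ell^{-1}$ times the realized covariance matrix of this bivariate series.
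- Estimate $\eta_k^2$ by half the mean squared difference of consecutive observations. Estimate $\lambda_k$ by their number divided by $n\ell$, and $v_k$ by the ratio of the two estimates.

Let $\hat\kappa_m$ be the projection of the result onto $\mathcal K$, and put $\hat I=\ell\sum_m\iota(\hat\kappa_m)$.

Fix an even smooth function $\varphi:\mathbb R\to[0,1]$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\hat g_m(y)=g_{\hat\kappa_m}(y)\varphi(y/\log^2n)$. Let $\bar X_p$ and $\bar Y_p$ be the means of the observations in the $p$-th bin. Define
$$G_\theta(s,t)=\sum_m\chi_m(s)\,\hat g_m\Big(\frac{t-s-\theta}h\Big),$$
$$\Psi(\theta)=\sum_{p,q}G_\theta(p\Delta,q\Delta)(\bar X_{p+1}-\bar X_p)(\bar Y_{q+1}-\bar Y_q).$$
The estimator $\hat\vartheta$ minimizes $|\Psi(\theta)|$ over $\theta\in\Delta\mathbb Z$ with $|\theta-\theta^*|\le2h/\log n$.

### 5.2 Proof of Theorem 3

We first make three reductions.

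By conditioning and passing to subsequences, we may take the times to be deterministic.

By Theorem 1, $\tilde\vartheta-\vartheta=O_P((h\log n)^{1+\alpha})$ on $\{[c]\ne0\}$. So with probability tending to one, $\theta^*$ is one of the at most three grid points within $h/\log n$ of $\vartheta$. We treat $\theta^*$ as one of these deterministic points. This suffices because the approximating variable $U^\circ$ below is the same for all three.

Finally, $\sigma^{-1}\mu$ is bounded. By Girsanov's theorem we may take $\mu=0$, since an equivalent change of measure on $\mathcal F$ preserves stable convergence.

**Lemma 5.** $\mathbb E\sum_m\int\chi_m(s)|\hat\kappa_m-\kappa_s|\,ds\to0$. *Consequently $\hat I\to I$ in probability.*

*Proof.* The local averages differ from $Z_s$ by $O(n^{-1/4})$ in $L^2$, while the increments of $Z$ on the grid have norm $O(n^{-1/8})$. Replacing the averages by $Z_s$ therefore changes the estimate of $\Sigma$ by $O(n^{-1/8})$ in $L^1$. The normalized realized covariance of $Z$ differs from $\ell^{-1}\int_{P_m}\Sigma_t\,dt$ by $O((n^{-1/4}/\ell)^{1/2})=o(1)$ in $L^2$. Continuity of translations in $L^1$ and dominated convergence now give the claim for $\Sigma$. For $v_k$ it follows from Chebyshev's inequality and Assumption 4. The claim for $\hat I$ follows because $\iota$ is continuous and $\sum_m\chi_m\to1_O$ almost everywhere. ∎

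Next we write $\Psi$ in terms of martingales in the clock of $Z$. Put $V^{k0}=Z^k$. Let $\bar\epsilon^k_p$ be the mean error of asset $k$ in bin $p$. Let $V^{k1}$ be the pure jump process with jumps $(\Delta/h)\bar\epsilon^k_p$. We place these jumps within $\Delta$ after $p\Delta$ for $k=1$ and after $p\Delta-\vartheta$ for $k=2$, at pairwise distinct deterministic times. The errors of each bin are added to the filtration at the corresponding jump time. A jump at time $t\in O$ has variance $\Delta v_k(t)(1+o(1))$ and fourth moment $O(\Delta^2)$.

We have
$$\bar X_{p+1}-\bar X_p=\int\phi_p\,dZ^1+\bar\epsilon^1_{p+1}-\bar\epsilon^1_p,$$
where the $\phi_p\ge0$ are supported within $\Delta$ of $p\Delta$ and sum to one away from the boundary. The same holds for $Y$ after a shift by $\vartheta$. Summation by parts in the errors and Itô's product formula give
$$\Psi(\theta)=\int G^{00}_\theta(s,s)c_s\,ds+U(\theta),\qquad U(\theta)=\sum_{i,j=0}^1\iint_{s\ne t}G_\theta^{ij}(s,t)\,dV^{1i}_s\,dV^{2j}_t.\tag{6}$$
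Here $G_\theta^{ij}(s,t)$ is an average of the values $(-h\partial_s)^i(-h\partial_t)^jG_\theta(s',t'+\vartheta)$ over points with $|s'-s|,|t'-t|\le2\Delta$.

The double integrals are sums of two iterated Itô integrals. Indeed, $\hat\kappa_m$ is known by time $(m-2)\ell+h$, whereas the $m$-th term of the kernel vanishes unless $\min(s,t)\ge(m-1)\ell-Ch\log^2n$.

Let $\nu^{k0}$ be Lebesgue measure, and let $\nu^{k1}$ put mass $\Delta$ on each jump time of $V^{k1}$. As in Lemma 1, for $q\in\{2,4\}$ and any kernel $F(s,t)$ that is known before time $\min(s,t)$,
$$\Big\|\iint_{s\ne t}F\,dV^{1i}dV^{2j}\Big\|_{L^q}^2\le C\iint\|F(s,t)\|_{L^q}^2\,\nu^{1i}(ds)\,\nu^{2j}(dt).\tag{7}$$

**Lemma 6.** *Uniformly over $\theta\in\Delta\mathbb Z$ with $|\theta-\vartheta|\le3h/\log n$,*
$$\Psi(\theta)=\frac{\vartheta-\theta}h\,(I+o_P(1))+U(\vartheta)+o_P(\sqrt h).$$

*Proof.* The first term in (6) equals
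$$\sum_m\hat g_m\Big(\frac{\vartheta-\theta}h\Big)\int\chi_m(s)c_s\,ds+O(\Delta/h),$$
and $\Delta/h=o(\sqrt h)$. Since $\hat g_m(y)=\hat g_m'(0)y+O(y^2)$, Lemma 5 and (4) give the linear term.

By Lemma 4, for $\theta,\theta'$ within $3h/\log n$ of $\vartheta$,
$$|G^{ij}_\theta-G^{ij}_{\theta'}|(s,t)\le C\frac{|\theta-\theta'|}he^{-|t-s|/(Ch)}+C\,1\{|t-s+\vartheta-\theta|\le|\theta-\theta'|+4\Delta\}.$$
The indicator accounts for the jump of $g_\kappa''$ at zero. So (7) gives
$$\mathbb E|U(\theta)-U(\theta')|^4\le C(|\theta-\theta'|+\Delta)^2.$$
The maximal inequality in Billingsley (1999, Theorem 10.2), applied on the grid, yields $\max_\theta|U(\theta)-U(\vartheta)|=O_P(\sqrt{h/\log n})$. ∎

**Lemma 7.** $h^{-1/2}U(\vartheta)\to I^{1/2}\mathcal N$, *$\mathcal F$-stably.*

*Proof.* Fix $\zeta>0$. Choose finitely many disjoint intervals in the interior of $O$ that cover $O$ up to measure $\zeta$. Choose also uniformly bounded processes $\sigma^\circ$ and $\kappa^\circ\in\mathcal K$ with finitely many values. On each interval they are constant and measurable at the left endpoint. By the density of simple processes, we can arrange that they approximate $\sigma$ and $\kappa$ on these intervals within $\zeta$ in $L^2(dt\otimes\mathbb P)$.

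Define $U^\circ$ like $U(\vartheta)$, with $dZ$ replaced by $\sigma^\circ dW$ and with the kernels
$$(-1)^jg^{(i+j)}_{\kappa^\circ_s}\Big(\frac{t-s}h\Big)\,1\{|t-s|\le h/\zeta,\ s\text{ and }t\text{ in the same interval}\}.$$
We claim that
$$\lim_{\zeta\to0}\limsup_n h^{-1}\,\mathbb E(U(\vartheta)-U^\circ)^2=0.\tag{8}$$
First change the kernels, using (7) with $q=2$. All kernels are bounded by $Ce^{-|t-s|/(Ch)}$. The derivatives of $\chi_m$, the cutoff $\varphi$ and the averaging over distance $2\Delta$ contribute $o(h)$. So do the strip $|t-s|\le4\Delta$ and pairs from different intervals. The uncovered part of $O$ and the region $|t-s|>h/\zeta$ contribute at most $C\zeta h$. By Lemmas 4 and 5, replacing $\hat\kappa_m$ by $\kappa^\circ$ contributes $h$ times a quantity whose upper limit vanishes with $\zeta$.

Then change the integrators. For the inner integrator use the Itô isometry. For the outer one use the isometry and the Cauchy–Schwarz inequality, noting that the inner integrals have $L^4$ norm $O(\sqrt h)$. This contributes at most $C\zeta h$ and proves (8).

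There are finitely many events on which $(\sigma^\circ,\kappa^\circ)$ equals a given deterministic step function. On each, $U^\circ$ coincides with a form $U^\dagger$ in $W$ and the errors that has deterministic coefficients. Split $h^{-1/2}U^\dagger$ according to the slot of length $h/\zeta$ that contains $\max(s,t)$. This gives $O(1/h)$ centred, one-dependent terms with fourth moments $O(h^2)$. They are uncorrelated with all increments of $W$.

By the Itô isometry and Riemann approximation, the variance of $h^{-1/2}U^\dagger$ tends to
$$\int\!\!\int_{|y|\le1/\zeta}\Big[\det\Sigma^\circ_t\,g(y)^2+(v_1\Sigma_t^{\circ22}+v_2\Sigma_t^{\circ11})g'(y)^2+v_1v_2\,g''(y)^2\Big]dy\,dt,\tag{9}$$
where $g=g_{\kappa_t^\circ}$, $\Sigma^\circ=\sigma^\circ\sigma^{\circ\top}$, and $t$ runs over the chosen intervals. The determinant appears because $g(y)g(-y)=-g(y)^2$.

The central limit theorem for one-dependent arrays (Berk, 1973) shows that $h^{-1/2}U^\dagger$ converges, jointly with the finite-dimensional distributions of $W$, to a normal variable independent of $W$. This is $\sigma(W)$-stable convergence. It is also $\mathcal F$-stable. Indeed, the errors are independent of $\mathcal F$, so $\mathbb E[\xi f(U^\dagger)]=\mathbb E[\mathbb E(\xi|W)f(U^\dagger)]$ for bounded $f$ and bounded $\mathcal F$-measurable $\xi$.

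Hence $h^{-1/2}U^\circ$ converges stably to a mixed normal law with variance (9). By (4), this variance tends to $I$ in probability as $\zeta\to0$. Together with (8), this proves the lemma. ∎

On $\{[c]\ne0\}$ we have $I>0$. The grid point nearest to $\vartheta+hU(\vartheta)/I$ is within $O_P(h^{3/2})$ of $\vartheta$, so it lies in the search window with probability tending to one. By Lemma 6, $\Psi=o_P(\sqrt h)$ at this point, and hence also at $\hat\vartheta$. A second application of Lemma 6 gives
$$h^{-3/2}(\hat\vartheta-\vartheta)=I^{-1}h^{-1/2}U(\vartheta)+o_P(1),$$
and Lemma 7 gives the limit.

Now let the true lags be $\vartheta_n\to\vartheta$. Theorem 1 is uniform in the lag. In the rest of the proof the lag enters only through $O$ and $v_2$, which converge, and through the position of the grids, which was arbitrary. The proof therefore applies unchanged. ∎

## 6 Lower bounds for the rate and for the variance

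### 6.1 Proof of Theorem 2

The information at a given lag depends on how the two grids align. We avoid this dependence by averaging over the lag, in the spirit of Ziv and Zakai (1969).

Condition on the times. In the Brownian model, $X$ and $Y$ are standard Brownian motions for every $\vartheta$. Choose orthonormal bases $(\xi_i)$ and $(\xi'_j)$ of the linear spans of the two sets of observations, not depending on $\vartheta$. Their signal parts are $\int f_i\,dX$ and $\int g_j\,dY$, with step functions supported in $[0,1]$. The cross covariance matrix is
$$G_{ij}(\vartheta)=\rho\int f_i(s)g_j(s+\vartheta)\,ds,$$
and its operator norm is at most $|\rho|$. The joint covariance matrix thus has eigenvalues in $[1-|\rho|,1+|\rho|]$. Consequently the Kullback–Leibler divergence satisfies
$$\mathrm{KL}(\mathbb P_\vartheta,\mathbb P_{\vartheta+y})\le C\|G(\vartheta+y)-G(\vartheta)\|_{HS}^2.$$
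Put $p_1=\sum_i|\hat f_i|^2$ and $p_2=\sum_j|\hat g_j|^2$, where hats denote Fourier transforms. For $0<y\le1/4$, Plancherel's theorem gives
$$\int_{-1/4}^{1/4}\mathrm{KL}(\mathbb P_\vartheta,\mathbb P_{\vartheta+y})\,d\vartheta\le C\int\min(y^2\omega^2,4)\,\mathbb Ep_1(\omega)\,\mathbb Ep_2(\omega)\,d\omega.\tag{10}$$
The expectations are over the two independent sets of times, whose law does not depend on $\vartheta$.

The number $p_1(\omega)$ is the maximum of $|\hat f(\omega)|^2$ over complex $f=\sum_iw_i1_{(0,t_i]}$ with $\|f\|_2^2+\eta_1^2\sum_i|w_i|^2=1$. Let $m$ be the number of observations and $d_i=t_i-t_{i-1}$, with $t_0=0$. Three applications of the Cauchy–Schwarz inequality give
$$p_1(\omega)\le\min\Big\{1,\ \frac{4m}{\eta_1^2\omega^2},\ \sum_i\min\Big(d_i,\frac4{\omega^2d_i}\Big)\Big\}.\tag{11}$$
The same holds for $p_2$.

In case (i), (11) yields $p_k\le C\min(1,N_k^2/\omega^2)$. Thus
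$$\mathbb Ep_1\le1,\qquad\int\mathbb Ep_1\le CN_1,\qquad\mathbb Ep_2\le CN_2^2/\omega^2,\tag{12}$$
and (10) is at most $C\min(y^2N_1N_2^2,\ yN_2^2)$.

In case (ii), given the past, a gap is shorter than $z$ with probability at most $\Lambda n_kz$. Hence $\mathbb E\sum_id_i^{-3/4}\le Cn_k^{7/4}$. Since $\min(d,4/(\omega^2d))\le4|\omega|^{-7/4}d^{-3/4}$, (11) gives
$$\mathbb Ep_k\le C\min\big(1,(N_k/|\omega|)^{7/4}\big).$$
If $N_1\le\Lambda N_2$, then (10) is at most $Cy^2N_2^3$, and $\delta\le N_2^{-3/2}$. If $n_2\eta_2^2\ge1$, the middle term of (11) shows that (12) holds again.

In all cases, the choice $y=2\varepsilon\delta$ makes (10) at most $C\varepsilon$. For small $\varepsilon$ there is therefore a $\vartheta$ with $\mathrm{KL}(\mathbb P_\vartheta,\mathbb P_{\vartheta+y})\le1/2$. By Pinsker's inequality, the two laws have total variation distance at most $1/2$. Under one of them, any estimator errs by at least $y/2$ with probability at least $1/4$. ∎

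**Remark.** The term $N^{-1-\alpha}$ cannot be dropped from Theorem 1. Take no noise, unit variances, and the times $i/n$ for both assets. The two specifications
$$\vartheta=\frac1{2n}+y,\quad c_t=\rho\qquad\text{and}\qquad\vartheta=\frac1{2n},\quad c_t=\rho-\pi\rho ny\sin(2\pi nt)$$
give the same covariances of returns, and hence the same law. Both satisfy Assumption 1 when $y$ is a small multiple of $n^{-1-\alpha}$. On this grid Theorem 1 is therefore sharp for every $\alpha\le1/2$.

### 6.2 Proof of Theorem 4

Put $h=n^{-1/2}$ and $y=u_nh^{3/2}$. Let $\Gamma$ and $\Gamma'$ be the covariance matrices of the data under $\vartheta$ and $\vartheta+y$. Define
$$E_n=\Gamma^{-1/2}(\Gamma'-\Gamma)\Gamma^{-1/2}.$$

**Lemma 8.** $\|E_n\|_{op}\to0$ *and* $\limsup_n\|E_n\|_{HS}^2\le2u^2I$.

*Proof.* We use the following fact in both the operator and the Hilbert–Schmidt norm:
$$\Gamma\ge QQ^*\quad\Longrightarrow\quad\|\Gamma^{-1/2}QFQ^*\Gamma^{-1/2}\|\le\|F\|.\tag{13}$$

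*Step 1: the diagonal blocks.* The $XX$ block does not change. The signal part of the $YY$ block has entries
$$\int_{-1}^{-\vartheta}\Sigma^{22}_t\,dt+\int_0^{\tau_j\wedge\tau_{j'}}\Sigma^{22}_{t-\vartheta}\,dt.$$
Its change lies between $\pm C|y|$ times the block itself, in the order of symmetric matrices. By ellipticity, $\Gamma$ dominates $\Lambda^{-2}$ times its block diagonal part. This change therefore contributes $O(|y|\sqrt n)=o(1)$ to $\|E_n\|_{HS}$.

*Step 2: two bounds for cross blocks.* Put $s_j=\tau_j-\vartheta$. For a matrix $D=(D_{ij})$ write
$$\|D\|_\Gamma=\Big\|\Gamma^{-1/2}\begin{pmatrix}0&D\\D^*&0\end{pmatrix}\Gamma^{-1/2}\Big\|_{HS}.$$
Applying (13) to the noise part and to the signal part of $\Gamma$ gives
$$\|D\|_\Gamma\le C\|D\|_{HS},\qquad\|(d(t_i,s_j))_{ij}\|_\Gamma\le C\|\partial_t\partial_sd\|_{L^2([-1,2]^2)}.\tag{14}$$
The second bound applies when $d(t,s)=\int_{-1}^t\int_{-1}^s\partial_t\partial_sd$. We also use that for $z\ge\Delta$ at most $Cn^2z$ pairs satisfy $|t_i-s_j|\le z$, and that $y^2n^2h=u_n^2$.

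*Step 3: reduction to a frequency band.* The cross block changes by
$$-\int_{t_i\wedge(s_j-y)}^{t_i\wedge s_j}c_t\,dt=-y\,c_{s_j}1\{t_i>s_j\}+O(y^2)+O(|y|)1\{|t_i-s_j|\le|y|\}.$$
The two remainders have squared Hilbert–Schmidt norm $O(n^{-1/4})$.

Let $\Phi$ be the primitive, vanishing at $-\infty$, of the inverse Fourier transform of $\varphi$. Then $1_{(0,\infty)}-\Phi$ is bounded and decreases rapidly. For $M\ge2$ and $x=(t_i-s_j)/h$, write
$$1\{x>0\}=\big(1\{x>0\}-\Phi(Mx)\big)+\Phi(x/M)+q_M(x),\qquad q_M(x)=\Phi(Mx)-\Phi(x/M).$$
By the first bound in (14), the first part has squared $\Gamma$-norm at most $Cy^2n^2h/M\le C/M$.

For the second part, take a smooth $\varrho$ with $\varrho(-1)=0$ and $\varrho=1$ on $[-1/2,2]$. Apply the second bound in (14) to
$$d(t,s)=-y\,\varrho(t)\varrho(s)\,c_s\,\Phi\Big(\frac{t-s}{Mh}\Big).$$
The squared $\Gamma$-norm is at most $Cy^2((Mh)^{-3}+(Mh)^{-1}+1)\le CM^{-3}+o(1)$.

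The third part $q_M$ is a Schwartz function. Its Fourier transform is $\beta(x)/(\mathrm ix)$, where $\beta(x)=\varphi(x/M)-\varphi(Mx)\in[0,1]$ is supported in $1/M\le|x|\le2M$.

Given $M$ and $\zeta>0$, divide $O$ into finitely many short intervals $B_m$. Fix a value $\kappa_m$ of $\kappa$ on each, with components $\Sigma_m,c_m,v_{k,m}$. Choose smooth $\psi_m:\mathbb R\to[0,1]$ with compact support in the interior of $B_m$. In the third part, replace $c_{s_j}$ by $\sum_mc_m\psi_m(t_i)\psi_m(s_j)$. The squared Hilbert–Schmidt norm of the error has upper limit at most
$$C_M\int_O\Big(c_t-\sum_mc_m\psi_m(t)^2\Big)^2dt,$$
which we make smaller than $\zeta$.

On the support of $\psi_m\otimes\psi_m$, we may replace $q_M(\cdot/h)$ by its $|B_m|$-periodization, with an error smaller than any power of $h$. Put
$$e_{m,\omega}(t)=|B_m|^{-1/2}\psi_m(t)e^{\mathrm i\omega t},\qquad\omega\in\frac{2\pi}{|B_m|}\mathbb Z,\quad\frac1M\le h|\omega|\le2M.$$
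By Poisson summation, the remaining perturbation is $P\dot SP^*$. Here $P$ has two columns for each $(m,\omega)$, namely $((e_{m,\omega}(t_i))_i,0)$ and $(0,(e_{m,\omega}(s_j))_j)$. The matrix $\dot S$ is block diagonal. Its blocks, and those of a comparison matrix $S$, are
$$\dot S_{m,\omega}=\frac{y\,c_m\beta(h\omega)}\omega\begin{pmatrix}0&\mathrm i\\-\mathrm i&0\end{pmatrix},\qquad S_{m,\omega}=\frac{\Sigma_m}{\omega^2}+h^2\begin{pmatrix}v_{1,m}&0\\0&v_{2,m}\end{pmatrix}.$$

*Step 4: comparison with $\Gamma$.* We show that $PSP^*\le(1+\zeta)\Gamma$ for a fine partition and large $n$. For $w=(w^1,w^2)$,
$$w^*\Gamma w=\int f^*\Sigma_tf\,dt+\sum_k\eta_k^2|w^k|^2,\qquad f(t)=\Big(\sum_{t_i\ge t}w_i^1,\sum_{s_j\ge t}w_j^2\Big)^\top.$$
Moreover $(P^*w)_{m,\omega}=\int f\,\overline{e'_{m,\omega}}\,dt$. Since $|\omega|\ge1/(Mh)$, Bessel's inequality gives
$$\sum_\omega\omega^{-2}\big|\Sigma_m^{1/2}(P^*w)_{m,\omega}\big|^2\le(1+O(h))\int_{B_m}f^*\Sigma_mf\,dt.$$
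This handles the signal part, by continuity of $\Sigma$.

For the noise part, let $T$ be a trigonometric polynomial with the frequencies belonging to $B_m$. On each bin, $\sup|T|^2\le\Delta^{-1}\int|T|^2+2\int|TT'|$. Also $\|T'\|_{L^2(B_m)}\le(2M/h)\|T\|_{L^2(B_m)}$, and $\Delta/h\to0$. Therefore
$$\sum_i|\psi_m(t_i)T(t_i)|^2\le(1+o(1))\,n\sup_{B_m}\lambda_1\int_{B_m}|T|^2.$$
By duality,
$$h^2v_{1,m}\sum_\omega|(P^*w)^1_{m,\omega}|^2\le(1+\zeta)\,\eta_1^2\sum_{t_i\in B_m}|w_i^1|^2.$$
The same holds for asset 2. Summing over $m$ proves the comparison.

*Step 5: the Riemann sum.* The matrix $S_{m,\omega}^{-1}\dot S_{m,\omega}$ has trace zero and eigenvalues
$$\pm\frac{y\,c_m\,\omega\,\beta(h\omega)}{D_{\kappa_m}(h\omega)^{1/2}}.$$
They are $O(|y|/h)=o(1)$ uniformly. By (5), the sum of all their squares tends to
$$2u^2\sum_m\frac{|B_m|}{2\pi}\int\frac{c_m^2x^2\beta(x)^2}{D_{\kappa_m}(x)}dx\le2u^2\sum_m|B_m|\,\iota(\kappa_m).$$
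Apply (13) with $Q=(1+\zeta)^{-1/2}PS^{1/2}$. Let $\zeta$ and the mesh of the partition tend to zero, and then let $M\to\infty$. This proves both claims. ∎

Let $e_i$ be the eigenvalues of $E_n$. As in Gloter and Jacod (2001) and Bibinger (2008), the log-likelihood ratio under $\mathbb P_\vartheta^n$ is
$$L_n=-\frac12\sum_i\Big(\log(1+e_i)-\frac{e_i}{1+e_i}\,\xi_i^2\Big),$$
with independent standard normal $\xi_i$. Put $T_n=I\,n^{3/4}(\hat\vartheta-\vartheta)$.

By Lemma 8, every subsequence has a further subsequence along which $\frac12\sum_ie_i^2\to s^2\le u^2I$ and $(L_n,T_n)$ converges in law to some $(L,T)$. Since $\max_i|e_i|\to0$, Lyapunov's theorem shows that $L$ is normal with mean $-s^2/2$ and variance $s^2$. In particular, the alternatives are contiguous.

By Theorem 3, the limit law of $T_n$ is normal with variance $I$. Its mean is $0$ under $\vartheta$ and $uI$ under $\vartheta+y$. Le Cam's third lemma (van der Vaart, 1998, Theorem 6.6) therefore gives
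$$\mathbb E[e^L\mid T]=\exp(uT-u^2I/2).$$
By Jensen's inequality,
$$-s^2/2=\mathbb EL\le\mathbb E\log\mathbb E[e^L\mid T]=-u^2I/2.$$
Since $s^2\le u^2I$, equality holds. Strict concavity of the logarithm then forces $L=uT-u^2I/2$ almost surely. Hence $L_n-uT_n+u^2I/2\to0$ in probability, which proves Theorem 4. ∎

## 7 Conclusion

A fixed lag between two Itô processes can be estimated much more accurately than the time resolution $1/N_2$ of the less liquid asset. For semimartingale volatility and quasi-uniform times, the minimax rate is $N_2^{-1}\min(N_1,N_2^2)^{-1/2}$ at every noise level. Under Poisson sampling the same rate is attained, and it is optimal when the effective frequencies are comparable or the less liquid asset is dominated by noise. For noise of fixed variance, locally adapted multi-scale weights give confidence intervals of length of order $n^{-3/4}$ and attain the information bound (1).

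Three questions are not settled here. Theorem 2 does not cover Poisson sampling with very unequal frequencies and a nearly noiseless second asset. The variance bound is proved for Gaussian errors and deterministic volatility, although Theorem 3 needs neither. For vanishing noise we have determined the rate but not the optimal constant.
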